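\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Problem}[Th]{Problem}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}
\newcommand{\B}{\mathfrak B}
\newcommand{\Hm}{\mathcal H}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\MA}{MA}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Graphs and Level Sets of Quasianalytic Maps]{On the Massivity of Graphs and Level Sets of Quasianalytic Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider maps whose best polynomial approximations satisfy Beurling's condition $\sum n^{-2}\ln E_n(f)=-\infty$. We prove that their graphs are pluripolar and that, for nonconstant maps on convex sets or Lipschitz domains, so are all level sets. On an interval, the zero sets are exactly the compact polar sets. We also find the optimal Hausdorff gauges for graphs and for almost all level sets. These results sharpen Brudnyi's massivity theorems and answer three of his questions. The method also determines which Gevrey classes have pluripolar graphs, the critical index included.
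\end{abstract}
\maketitle

\section{Introduction}

Let $M$ be a compact metric space, $V_0\subset V_1\subset\cdots$ finite-dimensional subspaces of $C(M)$, and $B$ a Banach space. Write $\|\cdot\|_S$ for the supremum norm on $S$. For $f\in C(M;B)$ put
\[
E_n(f):=\inf_{h\in V_n\otimes B}\|f-h\|_M,\qquad \Gamma_f(S):=\{(x,f(x)):x\in S\},\qquad\Gamma_f:=\Gamma_f(M).
\]
A \emph{scale function} is a positive nonincreasing sequence $\varphi$ tending to $0$. A \emph{weight function} is a positive summable sequence $\kappa$; it determines the scale function $\Sigma(\kappa)(n):=\sum_{i\ge n}\kappa(i)$.

\begin{Def}[\cite{Br}]
The first and second Bernstein classes are
\[
\B^*_\kappa:=\Bigl\{f:\prod_{n\ge1}E_n(f)^{\kappa(n)}=0\Bigr\},\qquad
\B_\varphi:=\Bigl\{f:\varliminf_{n\to\infty}E_n(f)^{\varphi(n)}<1\Bigr\}.
\]
The index is omitted for $\kappa(n)=n^{-2}$ and for $\varphi(n)=n^{-1}$.
\end{Def}

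In \cite{Br} the errors may be measured in stronger tensor norms. This only shrinks the classes, so our upper bounds apply there as well. If $M=K$ is a compact subset of $\CC^N$ (or $\RR^N$) and $V_n$ consists of the holomorphic polynomials of degree at most $n$, we write $\B(K;B)$, $\B^*(K;B)$, and drop $B$ in the scalar case. Then $\B$ is Bernstein's quasianalytic class and $\B^*\supset\B$ is Beurling's. The closest earlier results are the following; here $I=[-1,1]$.

\smallskip\noindent(1) (Szmuszkowicz\'owna \cite{S}) \emph{A nonzero $f\in\B(I)$ has a polar zero set.} For related work see \cite{Ak}, and for several variables see \cite{P}.

\smallskip\noindent(2) (Beurling \cite{Be}; see also \cite[\S6.1]{BNS}) \emph{A nonzero $f\in\B^*(I)$ has a zero set of Lebesgue measure zero.}

\smallskip\noindent(3) (Coman, Levenberg, Poletsky \cite{CLP}) \emph{Bernstein and Denjoy quasianalytic functions on the circle have pluripolar graphs.} Several variables are treated in \cite[Prop.\,2.29]{Br} and \cite{II}.

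\smallskip\noindent(4) (\cite{CLP} for curves, Eroshkin \cite{E} in general) \emph{An $N$-dimensional totally real submanifold of $\CC^{N+d}$ of Gevrey class $G^s$ is pluripolar if $Ns<N+d$.}

\smallskip\noindent(5) (Brudnyi \cite[Th.\,2.19, 2.26]{Br}) \emph{Over interior subintervals of $I$, graphs of functions in $\B(I)$ have finite Hausdorff measure for the gauge $t/|\ln t|$. Graphs of functions in $\B^*(I)$ have measure zero for the gauges $t\psi(t)$ with $\int_0\psi(t)\,dt/t<\infty$.} Both statements are proved there for general $M$ and $B$.

\smallskip
Brudnyi asks whether the finite measures in (5) can be positive, whether almost all level sets of a function in $\B^*(I)$ are polar, and whether its graph is pluripolar \cite[Problems 2.23, 2.28, 2.33]{Br}. The answers are no, yes and yes. In fact (1) and (3) extend to all of $\B^*$, in any dimension, and to none of the classes $\B_\varphi$, $\B^*_\kappa$ that is not contained in $\B^*$.

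Section~2 states the results. Subsection~2.1 puts (5) in optimal form, Subsection~2.2 concerns pluripolarity of graphs, and Subsection~2.3 concerns individual level sets. The proofs are in Sections 3--5.

\section{Main Results}

\subsection{Hausdorff Measures of Graphs and Level Sets}
A \emph{gauge} is a continuous nondecreasing function $\psi$ on $[0,\infty)$ that vanishes only at $0$. The corresponding Hausdorff measure is $\Hm^\psi$; it depends only on the values of $\psi$ near $0$. Products carry the maximum metric.

Let $S\subset M$ be compact. We assume that, for some $k>0$ and all $\eps\in(0,1]$, the set $S$ can be covered by $C\eps^{-k}$ balls of radius $\eps$. We also assume Markov inequalities
\[
\Lip(h|_S)\le\mathcal M_n\|h\|_M,\qquad h\in V_n,
\]
with $1\le \mathcal M_n<\infty$.

\begin{Th}\label{haus}
Let $m:=\min(k,\dim_\RR B)$. Suppose that one of the following holds.
\begin{itemize}
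\item[(a)] $f\in\B_\varphi$, and $\psi$ is a gauge with $\varlimsup_n\mathcal M_n\,\psi(\rho^{1/\varphi(n)})<\infty$ for all $\rho\in(0,1)$.
\item[(b)] $f\in\B^*_\kappa$, $\mathcal M_n\le C\,\Sigma(\kappa)(n)^{-s}$ for some $s>0$, and $\psi(t)=|\ln t|^{-s}$.
\end{itemize}
Then $\Gamma_f(S)$ and $f(S)$ have $\Hm^{t^k\psi^m}$-measure zero. If $B=\RR^d$ with $d\le k$, then $\Hm^{t^{k-d}\psi^d}(f^{-1}(c)\cap S)=0$ for almost all $c\in\RR^d$.
\end{Th}

\begin{Rem}
If $\tilde\psi$ satisfies the hypothesis of \cite[Th.\,2.19]{Br}, then $\psi=\tilde\psi^{1/k}$ satisfies (a). So finite measure for the gauge $t^k\tilde\psi$ is replaced by measure zero for the gauge $t^k\tilde\psi^{m/k}$. For $\kappa(n)=n^{-2}$, \cite[Th.\,2.26]{Br} gives the gauge $t^k\psi^k$ under the condition $\int_0\psi^{1/s}dt/t<\infty$, which forces $\psi=o(|\ln t|^{-s})$. Part (b) reaches $|\ln t|^{-s}$ itself and lowers the exponent $k$ to $m$.
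\end{Rem}

On a cube no further improvement is possible.

\begin{Th}\label{cube}
Let $m:=\min(N,d)$.
\begin{itemize}
\item[(1)] If $f\in\B^*(I^N;\RR^d)$, then $\Hm^{t^N|\ln t|^{-m}}(\Gamma_f)=0$. If $d\le N$, then also $\Hm^{t^{N-d}|\ln t|^{-d}}(f^{-1}(c))=0$ for almost all $c$.
\item[(2)] Let $\omega$ be a gauge with $\omega(t)|\ln t|^m\to\infty$ as $t\to0$. Then some $f\in\B(I^N;\RR^d)$ has $\Hm^{t^N\omega}(\Gamma_f)=\infty$ and, if $d\le N$, $\Hm^{t^{N-d}\omega}(f^{-1}(c))=\infty$ for all $c$ in a nonempty open set.
\end{itemize}
\end{Th}

\subsection{Pluripolarity of Graphs}
Suppose $E_n(f)\to0$, and let $n_j$ be the least $n\ge1$ with $E_n(f)<e^{-2^j}$. For a scale function $\varphi$ define
\begin{equation}\label{nu}
\nu_{f,\varphi}(\eta):=\#\{j\ge1:2^j\varphi(n_j)\ge\eta\},\qquad 0<\eta\le1.
\end{equation}
We write $\nu_f$ when $\varphi(n)=1/n$. Thus $\nu_f(\eta)$ counts the accuracies $e^{-2^j}$ attained in degree at most $2^j/\eta$.

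\begin{Th}\label{graph}
Let $K\subset\CC^N$ be compact and let $f:K\to\CC^d$ be a uniform limit of polynomial maps. If
\[
\varlimsup_{\eta\to0}\ \eta^N\,2^{d\,\nu_f(\eta)}>0,
\]
then $\Gamma_f$ is pluripolar in $\CC^{N+d}$. This condition holds for every $f\in\B^*(K;\CC^d)$.
\end{Th}

\begin{Th}\label{gevrey}
Let $a>0$. Consider the maps $f:I^N\to\CC^d$ such that $E_n(f)\le Ce^{-cn^a}$ for some $C,c>0$ and all $n$. They all have pluripolar graphs if and only if $a\ge N/(N+d)$.
\end{Th}

\begin{Rem}
Maps of class $G^{1/a}$ on $I^N$, $a\le 1$, satisfy this estimate, and the estimate implies $G^{1/a}$ regularity in the interior. So for graphs we add to (4) the critical index $Ns=N+d$. For instance, the graph of every $G^2$ function on $I$ is pluripolar. The examples for $a<N/(N+d)$ also show that the exponent $N$ in Theorem~\ref{graph} cannot be decreased. They follow the idea of Diederich and Forn{\ae}ss \cite{DF}, and this half of Theorem~\ref{gevrey} may be known to specialists.
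\end{Rem}

\subsection{Pluripolarity of Level Sets}

\begin{Th}\label{level}
Let $K\subset\CC^N$ be compact and star-shaped with respect to $x_0$, and let $f\in\B^*(K;B)$. Then $f^{-1}(c)$ is pluripolar for every $c\ne f(x_0)$.
\end{Th}

\begin{Cor}\label{domain}
Let $D$ be a bounded domain in $\RR^N$ or $\CC^N$, let $f\in\B^*(\overline D;B)$ be nonconstant, and let $c\in B$. Then $f^{-1}(c)\cap D$ is pluripolar. Suppose also that for each $x\in\partial D$ the convex hull of $x$ and some ball in $D$ lies in $\overline D$, as it does for Lipschitz domains. Then $f^{-1}(c)$ is pluripolar.
\end{Cor}

On an interval this replaces Lebesgue measure in Beurling's theorem by capacity, and nothing more can be said about zero sets.

\begin{Th}\label{zeros}
For a nonempty closed set $E\subsetneq I$ the following are equivalent: \textup{(i)} $E$ is polar; \textup{(ii)} $E$ is the zero set of a function in $\B(I)$; \textup{(iii)} $E$ is the zero set of a function in $\B^*(I)$.
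\end{Th}

The class $\B^*$ cannot be enlarged either.

\begin{Th}\label{maximal}
If $\varlimsup_n n\varphi(n)=\infty$, then $\B_\varphi(I)$ contains a function with non-pluripolar graph, and a nonzero function that vanishes on an interval.
\end{Th}

The second example is a case of Beurling's converse theorem. By \cite[Th.\,2.2, 2.5 and Cor.\,2.10]{Br}, one has $\B_{\Sigma(\kappa)}\subset\B^*_\kappa$, and $\B^*_\kappa\subset\B^*$ if $\Sigma(\kappa)(n)=O(1/n)$. Hence each class $\B_\varphi(I)$ or $\B^*_\kappa(I)$ either lies in $\B^*(I)$ or contains both counterexamples.

We leave two questions open.

\begin{Problem}
Is the boundary condition in Corollary~\ref{domain} needed?
\end{Problem}
\begin{Problem}
Which majorants of $E_n(f)$ between $e^{-cn^{N/(N+d)}}$ and the majorants $e^{-n^a}$, $a<N/(N+d)$, force $\Gamma_f$ to be pluripolar?
\end{Problem}

\section{Proofs of Results of Subsection 2.1}

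\subsection{Auxiliary Results}

\begin{Lm}\label{count}
Let $f\in\B^*_\kappa$, $\Sigma(\kappa)\le C\varphi$ and $\lambda>1$. Let $n_j$ be the least $n\ge1$ with $E_n(f)<e^{-\lambda^j}$. Then $\sum_j\min(1,\lambda^j\varphi(n_j))=\infty$. Moreover,
\[
\varlimsup_{\eta\to0}\eta^a2^{\nu_{f,\varphi}(\eta)}=\infty\quad\text{for all }a>0.
\]
\end{Lm}
\begin{proof}
We have $\ln(1/E_n(f))\le\lambda+\sum_{j\ge1,\ n_j\le n}\lambda^{j+1}$. Multiplying by $\kappa(n)$ and summing over $n$ gives $\sum_j\lambda^j\Sigma(\kappa)(n_j)=\infty$, which implies the first claim. For $\lambda=2$ that claim says $\int_0^1\nu_{f,\varphi}(\eta)\,d\eta=\infty$. So the nonincreasing function $\nu_{f,\varphi}$ is not $O(\ln(1/\eta))$ as $\eta\to0$.
\end{proof}

We use the following notation with the numbers $n_j$ of \eqref{nu}. Fix $P_j\in V_{n_j}\otimes B$ with $\|f-P_j\|_M<e^{-2^j}$, and put $P_0:=0$. Given $\eta$ and a finite $R\le\nu_{f,\varphi}(\eta)$, let $j_1<\dots<j_R$ be the smallest indices counted in \eqref{nu}, and let $j_0:=0$. Put
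\begin{equation}\label{gi}
H_i:=2^{j_i},\qquad L:=H_R,\qquad g_i:=P_{j_i}-P_{j_{i-1}}.
\end{equation}
Then $2^i\le H_i\le2^{i-R}L$ and $\|g_i\|_M\le be^{-H_{i-1}}$, where $b:=e(\|f\|_M+1)$.

We also need Eilenberg's inequality (cf.\ \cite[Th.\,7.7]{Mat}). For $f:S\to\RR^d$ and a gauge $\sigma$,
\begin{equation}\label{eil}
\int^*_{\RR^d}\Hm^\sigma(f^{-1}(c))\,dc\le2^d\,\Hm^{t^d\sigma}(\Gamma_f(S)).
\end{equation}
Indeed, a set of diameter $r$ meets $S\times\{c\}$ only for $c$ in a cube of volume $(2r)^d$. Apply this to the members of fine covers of the graph and use Fatou's lemma.

\subsection{Proof of Theorem \ref{haus}}
Suppose $g:S\to B$ satisfies $\|f-g\|_S\le r/4$ and $\Lip(g)\le\Lambda$, where $r\le1\le\Lambda$. We claim that $\Gamma_f(S)$ can be covered by $Cr^{-k}\Lambda^m$ sets of diameter at most $r$.

If $m=k$, cover $S$ by balls of radius $r/(4\Lambda)$. The graph over each ball has diameter at most $r$. If $m=\dim_\RR B<k$, cover $S$ by balls of radius $r/2$. The image of each ball under $f$ has diameter at most $2\Lambda r$, so it splits into $C\Lambda^m$ sets of diameter at most $r$. This proves the claim.

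The sum of $t^k\psi(t)^m$ over the diameters of this cover is at most $C(\Lambda\psi(r))^m$. It therefore suffices to find such $g$ with both $r$ and $\Lambda\psi(r)$ arbitrarily small. The statement on $f(S)$ then follows by projection, and the one on level sets follows from \eqref{eil}. By the Hahn--Banach theorem, the Markov inequalities hold in $V_n\otimes B$.

(a) There are $\rho\in(0,1)$, indices $k_i\uparrow\infty$ and $h_i\in V_{k_i}\otimes B$ with $\|f-h_i\|_M\le r_i/4$, where $r_i:=\rho^{1/\varphi(k_i)}$. For $i>l$,
\[
\Lip(h_i|_S)\le\Lambda_i:=1+\Lip(h_l|_S)+\mathcal M_{k_i}r_l/2.
\]
Hence $\varlimsup_i\Lambda_i\psi(r_i)\le Cr_l$ with $C$ independent of $l$. Now let $l\to\infty$.

(b) Use \eqref{gi} with $\varphi=\Sigma(\kappa)$. Since $\mathcal M_{n_{j_i}}\le C(H_i/\eta)^s$, the map $g:=P_{j_R}=\sum g_i$ satisfies
\[
\Lip(g|_S)\le C\sum_{i=1}^Re^{-2^{i-1}}\Bigl(\frac{2^{i-R}L}{\eta}\Bigr)^s\le C'\Bigl(\frac{L}{2^R\eta}\Bigr)^s=:\Lambda .
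\]
With $r:=4e^{-L}$ we get $\Lambda\psi(r)\le C(2^R\eta)^{-s}$. By Lemma~\ref{count} we can make $2^R\eta$ arbitrarily large, and then $L\ge2^R$ is large too.\qed

\subsection{Proof of Theorem \ref{cube}}
(1) Apply Theorem~\ref{haus}(b) with $s=1$ to $f(\cos t_1,\dots,\cos t_N)$ on $[0,\pi]^N$. Here $\mathcal M_n\le Cn$ by Bernstein's inequality, and the substitution is $1$-Lipschitz.

(2) Put $G(t):=\inf_{0<r\le t}\omega(r)^{1/m}|\ln r|$, so that $G(t)\to\infty$ as $t\to0$. Start with $u_0(x):=x$ and $k_0:=1$. For integers $k_i$ chosen below, define
\[
a_i:=e^{-k_{i-1}},\quad u_i:=u_{i-1}+a_i\sin(k_ix),\quad l_i:=\frac{a_{i+1}}{2(1+\sum_{r=1}^ia_rk_r)},\quad q_i:=\Bigl\lfloor\frac{l_{i-1}k_i}{20}\Bigr\rfloor .
\]
Choose $k_i\ge2k_{i-1}$ so large that $l_{i-1}k_i\ge200$, $|\ln l_i|\le2k_i$ and $G(1/k_i)\ge80i/l_{i-1}$. Note that $l_i\le1/k_i$ and $q_i\ge l_{i-1}k_i/40$.

Let $u:=\lim u_i$. The Taylor polynomial of $u_i$ of degree $6k_i$ gives $E_{6k_i}(u)\le Ce^{-k_i}$. Hence $u\in\B(I)$.

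Fix $c\in[-\frac12,\frac12]$. We construct nested families of closed intervals. Those of generation $i$ have length $l_i$ and are centred at solutions of $u_i=c$. Generation $0$ is one interval centred at $c$.

On an interval of generation $i-1$ we have $|u_{i-1}-c|\le a_i/4$. Its middle half contains $q_i$ intervals on which $\sin(k_ix)$ increases from $-1$ to $1$. Choose a solution of $u_i=c$ in each of them. These are the centres of generation $i$. Intervals of generation $i$ lie in their parents and are at least $2/k_i$ apart.

The resulting Cantor set lies in $u^{-1}(c)$. It carries a probability measure $\mu_c$ giving each interval of generation $i$ the mass
\[
\mu_i:=\frac1{q_1\cdots q_i}\le\frac{40}{l_{i-1}k_i}\le\frac{G(1/k_i)}{i\,|\ln l_i|}.
\]
Let $U$ be an interval of length $r\in[l_{i+1},l_i)$, $i\ge1$. Then $\mu_c(U)\le(1+rk_{i+1})\mu_{i+1}$. If $rk_{i+1}\le1$, this is at most $\frac2i\omega(r)^{1/m}$. Otherwise, since $r|\ln r|\le l_i|\ln l_i|$,
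\[
\mu_c(U)\le\frac{80\,r\mu_i}{l_i}\le\frac{80\,G(1/k_i)}{i\,|\ln r|}\le\frac{80}i\,\omega(r)^{1/m}.
\]

Now put $f(x):=(u(x_1),\dots,u(x_m))$. For $c\in[-\frac12,\frac12]^m$, take the product of $\mu_{c_1},\dots,\mu_{c_m}$ and Lebesgue measure on $I^{N-m}$. It is carried by $f^{-1}(c)$ and gives mass $o(r^{N-m}\omega(r))$ to sets of diameter $r$. Hence $\Hm^{t^{N-m}\omega}(f^{-1}(c))=\infty$, and \eqref{eil} gives $\Hm^{t^N\omega}(\Gamma_f)=\infty$. If $d>m$, append zero coordinates to $f$.\qed

\section{Proofs of Results of Subsection 2.2}

\subsection{Facts from Pluripotential Theory}
From now on $|\cdot|$ is the maximum norm, and ``psh'' means plurisubharmonic. On $\CC^n$ we write $\MA(u):=(dd^cu)^n$, normalized so that $\MA(\ln^+|z|)$ has mass $1$. For a Borel subset $F$ of a bounded open set $\Omega$, put
\[
\capa(F,\Omega):=\sup\Bigl\{\int_F\MA(w):w\text{ psh on }\Omega,\ -1\le w\le0\Bigr\}.
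\]
We use the following facts from \cite{BT,Kl,Ce}.

\smallskip\noindent(P1) Let $u,v$ be bounded and psh on $\Omega$. Then $\MA(u)$ does not charge pluripolar sets, and $\MA(u+v)\ge\MA(u)$. If $\varliminf_{z\to\partial\Omega}(u-v)\ge0$, then $\int_{\{u<v\}}\MA(v)\le\int_{\{u<v\}}\MA(u)$.

\smallskip\noindent(P2) Let $\Omega$ be hyperconvex and $F\subset\Omega$ compact. Let $h_F$ be the upper regularization of $\sup\{w\text{ psh}:w\le0,\ w|_F\le-1\}$. Then $-1\le h_F\le0$, $h_F\to0$ at $\partial\Omega$, and $h_F=-1$ on $F$ outside a pluripolar set. The measure $\MA(h_F)$ is carried by $F$. Its mass is $\capa(F,\Omega)$, which is positive exactly when $F$ is not pluripolar.

\smallskip\noindent(P3) Let $u\le v$ and $\phi$ be bounded psh functions on a hyperconvex $\Omega$, with zero boundary limits and finite Monge--Amp\`ere masses. Then $\int\MA(v)\le\int\MA(u)$ and, by integration by parts, $\int(-\phi)\MA(v)\le\int(-\phi)\MA(u)$.

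\smallskip\noindent(P4) Let $u,v$ be continuous and psh on $\CC^n$, with $u\to+\infty$ at infinity and $v\le qu+C$ for some $q>0$. Then $\int dd^cv\wedge T\le q\int dd^cu\wedge T$ for every closed positive current $T$ of bidimension $(1,1)$. (Apply Stokes' theorem to $\max(v,(q+\eps)u-C')$ with $C'$ large.) In particular, $\int\MA(u)=\int\MA(v)$ if $u-v$ is bounded.

\subsection{Proof of Theorem \ref{graph}}
As in \cite{CLP}, we deduce pluripolarity from a bound on Monge--Amp\`ere masses. The first lemma controls the mass when one polynomial is adjoined.

\begin{Lm}\label{adjoin}
Let $\rho$ be continuous and psh on $\CC^n$, with $\rho\to+\infty$ at infinity. Let $\phi=\alpha\ln|g|+\beta$, where $g$ is a polynomial and $\alpha>0$. Suppose $\phi\le q\rho+C$ with $q\ge1$. Then $\rho':=\max(\rho,\phi)$ satisfies $\int\MA(\rho')\le q\int\MA(\rho)$.
\end{Lm}
\begin{proof}
On the open set $\{\rho'>\rho\}$ the function $\rho'$ is pluriharmonic. Hence
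\[
(\rho'-\rho)\,(dd^c\rho')^{a}\wedge(dd^c\rho)^{n-1-a}=0,\qquad1\le a\le n-1.
\]
Applying $dd^c$ to these identities gives $\MA(\rho')=dd^c\rho'\wedge(dd^c\rho)^{n-1}$. Now use (P4).
\end{proof}

\begin{Lm}\label{large}
Let $X\subset\CC^n$ be compact and non-pluripolar, and let $A>0$. Then $X$ has a neighbourhood $U$ with the following property. If $\rho$ is continuous and psh on $\CC^n$, $\rho|_X=0$ and $\{\rho<\frac12\}\subset U$, then $\int\MA(\rho)\ge A$.
\end{Lm}
\begin{proof}
Work in an open ball containing $X$. Put $\mu:=\MA(h_X)$, so that $\mu(X)>0$. Choose a psh function $\chi\le0$, $\chi\not\equiv-\infty$, equal to $-\infty$ on the pluripolar set $X\cap\{h_X>-1\}$. Fix $\eps\in(0,1)$. By (P1), for small $\tau>0$ the set $X':=X\cap\{\tau\chi>-\eps\}$ satisfies $\mu(X')\ge\mu(X)/2$.

The bounded psh function $w:=1+h_X+\max(\tau\chi,-1)$ satisfies $w\le0$ on $X$ and $w>-\eps$ on $X'$. Let $U:=\{w<\eps\}$, an open neighbourhood of $X$.

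Given $\rho$, compare $u:=4\eps\rho-\eps$ with $w$ on $\{\rho<\frac12\}$. On the boundary $u=\eps$, while $X'\subset\{u<w\}$. So (P1) gives $\mu(X)/2\le(4\eps)^n\int\MA(\rho)$. It remains to take $\eps$ small.
\end{proof}

Polynomials that converge uniformly on $K$ converge on its polynomial hull, with the same errors. So we may assume that $K$ is polynomially convex. Suppose $\Gamma_f$ is not pluripolar. Fix $A>0$, and let $U$ be given by Lemma~\ref{large} for $X=\Gamma_f$. We make four choices, none depending on $\eta$.
\begin{itemize}
\item Take $\eps>0$ such that $U$ contains the $3\eps$-neighbourhood of $\Gamma_f$.
\item Take $i_0\ge1$ such that $b\sum_{j\ge i_0}e^{-2^{j-1}}<\eps$.
\item Take an open $U'\supset K$ such that $\dist((z,P_{i_0}(z)),\Gamma_f)<2\eps$ for $z\in U'$.
\item By polynomial convexity, take $r>0$ and finitely many nonconstant polynomials $Q_t$ such that
\[
v(z):=\max\bigl(\ln^+(|z|/r),\ \max_t(\deg Q_t)^{-1}\ln|Q_t(z)|\bigr)
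\]
vanishes on $K$ and $\{v=0\}\subset U'$.
\end{itemize}
Note that $v-\ln^+|z|$ is bounded.

Let $\eta$ be so small that $\{v<\eta\}\subset U'$ and that $1,\dots,i_0$ are counted by $\nu_f(\eta)$. Take a finite $R$ with $i_0\le R\le\nu_f(\eta)$ and use the notation \eqref{gi}. Then $j_{i_0}=i_0$ and $\deg g_i\le H_i/\eta$. On $\CC^N\times\CC^d$ define
\[
\rho_0(z,w):=\max\Bigl(\frac2\eta v(z),\ \frac1L\ln^+\bigl(e^L|w-P_{j_R}(z)|\bigr)\Bigr),\qquad
\phi_{il}(z):=1+\frac{\ln(|g_{il}(z)|/b)}{H_{i-1}},
\]
where $g_{i1},\dots,g_{id}$ are the coordinates of $g_i$. Let $\rho$ be the maximum of $\rho_0$ and all the $\phi_{il}$. It is continuous and psh, and it vanishes on $\Gamma_f$.

If $\rho(z,w)<\frac12$, then $z\in U'$ and
\[
|w-P_{i_0}(z)|\le e^{-L/2}+\sum_{i=i_0+1}^Rbe^{-H_{i-1}/2}<\eps .
\]
So $\{\rho<\frac12\}\subset U$, and therefore $\int\MA(\rho)\ge A$.

For an upper bound, substitute $w\mapsto w+P_{j_R}(z)$. Then $\rho_0$ differs by a bounded function from $\max(\frac2\eta\ln^+|z|,\frac1L\ln^+|w|)$. Hence $\int\MA(\rho_0)=(2/\eta)^NL^{-d}$. Also
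\[
\phi_{il}\le q_i\rho_0+C,\qquad q_i:=\frac{H_i}{2H_{i-1}}\ge1,\qquad \prod_{i=1}^Rq_i=2^{-R}L .
\]
Adjoin the functions $\phi_{il}$ one at a time. Lemma~\ref{adjoin} gives
\[
A\le\int\MA(\rho)\le(2/\eta)^NL^{-d}\prod_{i=1}^Rq_i^d=(2/\eta)^N2^{-dR}.
\]
Thus $\eta^N2^{d\nu_f(\eta)}\le2^N/A$ for all small $\eta$. As $A$ is arbitrary, $\eta^N2^{d\nu_f(\eta)}\to0$. This proves the first statement. The second follows from Lemma~\ref{count}.\qed

\subsection{Proof of Theorem \ref{gevrey}}
Suppose the estimate holds with $a=N/(N+d)$. Then $n_j\le C2^{j(1+d/N)}$. So $\nu_f(\eta)$ counts every $j\ge1$ with $2^{jd}\le(C\eta)^{-N}$, and Theorem~\ref{graph} applies. This also covers all larger $a$.

For the converse, let $T_n$ be the Chebyshev polynomials and $e_1,\dots,e_d$ the standard basis of $\RR^d$. Let $\alpha(i)\in\{1,\dots,N\}$ and $\beta(i)\in\{1,\dots,d\}$ be the residues of $i$ modulo $N$ and $d$.

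\begin{Lm}\label{wiggle}
Let $(k_i)_{i\ge1}$ be positive integers, and let $(t_i)_{i>-d}$ satisfy $t_i\ge1$ and $t_{i+1}\ge t_i+2$. Put $\delta_i:=\min\bigl(1,\min_{1\le r\le i}t_{r-d}/(2k_r)\bigr)$. If $\sum_{i>N}t_i/(k_i\delta_{i-N})<\infty$, then the map
\[
f(x):=\sum_{r\ge1}e^{-t_{r-d}}\,T_{k_r}(x_{\alpha(r)})\,e_{\beta(r)},\qquad x\in I^N,
\]
has a non-pluripolar graph.
\end{Lm}
\begin{proof}
Let $p_i$ be the partial sums, and put
\[
Y_i:=\{(x,p_i(x)+w):x\in I^N,\ w\in\RR^d,\ |w_{\beta(r)}|\le e^{-t_r}\text{ for }i-d<r\le i\}.
\]
Let $\gamma_J$ be the Green function of $\CC\setminus J$ with pole at infinity, for an interval $J$.

Fix $i>N$ and a point $(x,p_{i-1}(x)+w)\in Y_{i-1}$. Replacing $x_{\alpha(i)}$ by a complex variable $\zeta$ gives a polynomial curve $\Phi(\zeta)$ through this point. Only the terms of $p_{i-1}$ with $r\le i-N$ depend on $\zeta$. On the ellipse $D:=\{\gamma_I<\delta_{i-N}\}$ these terms satisfy $|T_{k_r}|\le e^{t_{r-d}/2}$. So $\Phi(\overline D)$ lies in a ball $\mathbb B$ that depends neither on $i$ nor on the point. We may assume that $\mathbb B$ contains all the $Y_i$.

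Moreover, $\Phi(\zeta)\in Y_i$ whenever $T_{k_i}(\zeta)$ belongs to
\[
J:=\{\tau\in I:|w_{\beta(i)}-e^{-t_{i-d}}\tau|\le e^{-t_i}\}.
\]
This is an interval of length at least $e^{-t_i}$. The Green function of the complement of $T_{k_i}^{-1}(J)\subset I$ is $G:=k_i^{-1}\gamma_J\circ T_{k_i}$. We have $G\ge\gamma_I$ everywhere, and on $I$ we have $G\le k_i^{-1}\ln(8/|J|)\le4t_i/k_i$.

Suppose $u\not\equiv-\infty$ is psh on $\CC^{N+d}$ and equals $-\infty$ on $\Gamma_f$. We may assume $u\le0$ on $\mathbb B$. The numbers $s_i:=\sup_{Y_i}u$ are finite, since $Y_i$ has interior in $\RR^{N+d}$. They tend to $-\infty$ by upper semicontinuity. The maximum principle on $D\setminus T_{k_i}^{-1}(J)$ gives $u\circ\Phi\le s_i(1-G/\delta_{i-N})$ on $D$. Hence
\[
s_{i-1}\le s_i\Bigl(1-\frac{4t_i}{k_i\delta_{i-N}}\Bigr).
\]
The product of these factors converges. So for a large fixed $i_0$ we get $s_{i_0}\le s_i/2$ for all $i>i_0$, which is impossible.
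\end{proof}

Let $a<N/(N+d)$. Take $t_i:=e^{(i+d)^2}$ and $k_i:=\lfloor e^{i^2/a}\rfloor$. Then
\[
\frac{t_i}{k_i\delta_{i-N}}=\exp\bigl(2i(N+d-N/a)+O(1)\bigr),
\]
which is summable. For $k_i\le n<k_{i+1}$ we have $E_n(f)\le2e^{-t_{i+1-d}}\le2e^{-n^a}$. So Lemma~\ref{wiggle} gives the required example.\qed

\section{Proofs of Results of Subsection 2.3}

\subsection{Proof of Theorem \ref{level}}
We follow the sublevel sets of $|f|$ through successive accuracies. At each step either their segments grow longer or their capacity grows by a fixed factor, and both quantities are bounded. Spreading smallness through successive approximants is a classical idea; see \cite{Be,BNS}. The estimate of $\capa(T)$ in Lemma~\ref{fill} is Ko{\l}odziej's argument \cite{Ko}, and its iteration resembles the hole-filling method of elliptic regularity.

\begin{Lm}\label{twoconst}
There is an absolute constant $\theta\in(0,1)$ with the following property. Let $v\le0$ be subharmonic on $\{|\zeta|<4\}$, with $v\le-1$ on a subset of $[0,1]$ of measure at least $\frac12$. Then $v\le-\theta$ on $\{|\zeta|\le2\}$.
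\end{Lm}
\begin{proof}
Let $\mathcal K(\cdot,\xi)$ be a Poisson or Green kernel of the disc. Then $\int_0^1\mathcal K(t,\xi)\,dt\le C\mathcal K(\zeta,\xi)$ for $|\zeta|\le2$. For $|\xi|\ge3$ this is Harnack's inequality. For $|\xi|\le3$ the left side is bounded above and $\mathcal K(\zeta,\xi)$ is bounded away from $0$. The Riesz representation now gives $\frac12\le\int_0^1(-v)\,dt\le-Cv(\zeta)$.
\end{proof}

\begin{Lm}\label{fill}
Let $\Omega\subset\CC^N$ be hyperconvex, and let $F',T\subset F$ be compact subsets of $\Omega$. Assume that:
\begin{itemize}
\item[(i)] some psh $u\le0$ on $\Omega$ satisfies $u\le-1$ on $F'$ and $u\ge-\frac12$ on $T$;
\item[(ii)] every psh $w\le0$ on $\Omega$ with $w\le-1$ on $T$ satisfies $w\le-\theta$ on $F'$.
\end{itemize}
Then $\capa(F,\Omega)\ge(1+c_1)\capa(F',\Omega)$, where $c_1:=\frac14(\theta/8)^N$.
\end{Lm}
\begin{proof}
We omit $\Omega$ from the notation. Put $h:=h_F$, $g:=h_{F'}$ and $\mu:=\MA(h)$. Then $h\le g$. By (ii), $h_T\le\theta g$, so (P3) gives $\theta^N\capa(F')\le\capa(T)$.

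By (i), $g\ge-\frac12$ on $T$. Let $w$ be psh with $-1\le w\le0$, and put $v:=g+\frac18w-\frac14$. The set $\{h<v\}$ contains $T$ up to a pluripolar set, and it is contained in $\{g>-\frac34\}$. By (P1),
\[
8^{-N}\int_T\MA(w)\le\int_{\{h<v\}}\MA(v)\le\mu(\{g>-\tfrac34\})\le4\int(1+g)\,d\mu .
\]
By (P2) and (P3), $\int(-g)\,d\mu\ge\int(-g)\MA(g)=\capa(F')$. So the last integral is at most $\capa(F)-\capa(F')$. Taking the supremum over $w$ gives
\[
\theta^N\capa(F')\le\capa(T)\le4\cdot8^N\bigl(\capa(F)-\capa(F')\bigr).\qedhere
\]
\end{proof}

\noindent\emph{Step 1: notation.} Subtract $c$ and apply a suitable linear functional. We may then assume that $f$ is scalar, $\|f\|_K\le\frac12$ and $f(x_0)\ne0$. Suppose $E:=f^{-1}(0)$ is not pluripolar.

Put $\lambda:=16/\theta$, $c_0:=\theta/32$ and, in this proof, $H_j:=\lambda^j$. Let $n_j$ be as in Lemma~\ref{count}, and let $\eps_j:=\min(1,H_j/n_j)$. That lemma gives $\sum\eps_j=\infty$. We shall prove that $\sum\eps_j<\infty$.

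Choose polynomials $p_j$ of degree at most $n_j$ with $\|f-p_j\|_K<e^{-H_j}$. Then $\|p_j\|_K\le1$. Define
\[
Z_j:=\{x\in K:|f(x)|\le e^{-H_j}\},\qquad u_j:=\frac2{H_j}\ln|p_j|-\frac\theta4 .
\]
On $Z_j$ we have $|p_j|\le2e^{-H_j}$, so $u_j\le-1$ there.

For $x\in K$ put $\gamma_x(\zeta):=x_0+\cos^2(\zeta/2)(x-x_0)$. Then $\gamma_x(\RR)\subset K$, $\gamma_x(0)=x$ and $\gamma_x(\pi)=x_0$. Since $p_j\circ\gamma_x$ is a trigonometric polynomial of degree at most $n_j$,
\begin{equation}\label{strip}
|p_j(\gamma_x(\zeta))|\le e^{n_j|\operatorname{Im}\zeta|}.
\end{equation}

\begin{Lm}\label{spread}
Let $j\ge2$, $a\in\RR$ and $0<s\le c_0\eps_j$. Suppose $\gamma_x(t)\in Z_j$ for all $t$ in a subset of $[a,a+s]$ of measure at least $s/2$. Then $\gamma_x([a,a+2s])\subset Z_{j-1}$.
\end{Lm}
\begin{proof}
We have $4sn_j\le\theta H_j/8$. By \eqref{strip}, $u_j(\gamma_x(a+s\zeta))\le0$ for $|\zeta|<4$. Lemma~\ref{twoconst} gives $\ln|p_j|\le-3\theta H_j/8=-6H_{j-1}$ on $\gamma_x([a,a+2s])$. There $|f|\le e^{-6H_{j-1}}+e^{-H_j}\le e^{-H_{j-1}}$.
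\end{proof}

\noindent\emph{Step 2: lengths.} Fix $j_*\ge1$ with $x_0\notin Z_{j_*}$. For $j\ge j_*$ and $x\in Z_j$ put
\[
\ell_j(x):=\max\{s\ge0:\gamma_x([0,s])\subset Z_j\},\qquad\ell_j:=\sup_{x\in Z_j}\ell_j(x)\le\pi .
\]
Apply Lemma~\ref{spread} to the final subinterval of $[0,\ell_j(x)]$ of length $\min(\ell_j(x),c_0\eps_j)$, and take the supremum over $x$. We obtain
\begin{equation}\label{rec}
\ell_{j-1}\ge\ell_j+\min(\ell_j,c_0\eps_j),\qquad j>j_* .
\end{equation}
Hence the sum of $\eps_j$ over those $j>j_*$ with $\ell_j\ge c_0\eps_j$ is at most $\pi/c_0$.

Let $\mathcal J$ be the set of the remaining $j>j_*$. For $j\in\mathcal J$, \eqref{rec} gives $\ell_{j-1}\ge2\ell_j$. So for $\eta\in(0,1]$ at most $\log_2(\pi/(c_0\eta))$ indices $j\in\mathcal J$ have $\ell_j\ge c_0\eta$. In Step~3 we show that
\begin{equation}\label{claim}
\#\{j>j_*:\ell_j<c_0\eta,\ \eps_j\ge\eta\}\le C\ln(2/\eta),
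\end{equation}
with $C$ independent of $\eta$. Granting this,
\[
\sum_{j\in\mathcal J}\eps_j=\int_0^1\#\{j\in\mathcal J:\eps_j\ge\eta\}\,d\eta<\infty,
\]
which is the desired contradiction.

\smallskip\noindent\emph{Step 3: capacities.} Let $\mathcal I$ be any finite set of indices counted in \eqref{claim}. Put $\delta:=4c_0\eta=\theta\eta/8$, $r:=\max_K|z-x_0|$ and
\[
\rho(z):=\max\Bigl(\ln^+\frac{|z-x_0|}r,\ \max_{j\in\mathcal I}\frac1{n_j}\ln|p_j(z)|\Bigr).
\]
Then $\rho$ is continuous and psh, $\rho|_K=0$, and $\rho-\ln^+|z|$ is bounded. By \eqref{strip} and the definition of $\gamma_x$, we have $\rho(\gamma_x(\zeta))\le|\operatorname{Im}\zeta|$.

Let $\Omega$ be the component of $\{\rho<\delta\}$ that contains $K$. It is hyperconvex and lies in $\Delta:=\{|z-x_0|<er\}$. Since $\rho/\delta-1\le h_K$, (P3) and (P4) give, for all $j$,
\begin{equation}\label{bounds}
0<\capa(E,\Delta)\le\capa(Z_j,\Omega)\le\capa(K,\Omega)\le\delta^{-N}.
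\end{equation}

Let $i<j<k$ belong to $\mathcal I$. We verify the hypotheses of Lemma~\ref{fill} for
\[
F:=Z_i,\qquad F':=Z_k,\qquad T:=\{x\in K:e^{-H_j}\le|f(x)|\le e^{-H_i}\}.
\]

(i) On $\Omega$ we have $\ln|p_k|<\delta n_k\le\theta H_k/8$, so $u_k\le0$. On $Z_k$ we have $u_k\le-1$. On $T$ we have $|p_k|\ge e^{-H_j}-e^{-H_k}\ge e^{-2H_j}$, so $u_k\ge-4/\lambda-\theta/4\ge-\frac12$.

(ii) Let $x\in Z_k$ and $s:=\ell_i(x)$. Then $s>0$ by the continuity of $f$, and $s<c_0\eta\le c_0\eps_j$. Suppose $\gamma_x(t)\in Z_j$ on at least half of $[0,s]$. Then Lemma~\ref{spread} gives $\gamma_x([0,2s])\subset Z_{j-1}\subset Z_i$, contrary to the definition of $s$. Hence $\gamma_x(t)\in T$ on at least half of $[0,s]$. As $4s<\delta$, the map $\zeta\mapsto\gamma_x(s\zeta)$ sends $\{|\zeta|<4\}$ into $\Omega$. For $w$ as in (ii), Lemma~\ref{twoconst} applied to $w(\gamma_x(s\zeta))$ gives $w(x)\le-\theta$.

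Thus $\capa(Z_i,\Omega)\ge(1+c_1)\capa(Z_k,\Omega)$. Iterating along $\mathcal I$ and using \eqref{bounds}, we get
\[
(1+c_1)^{(\#\mathcal I-2)/2}\le\delta^{-N}/\capa(E,\Delta).
\]
This proves \eqref{claim} and the theorem.\qed

\subsection{Proof of Corollary \ref{domain}}
Nonempty open subsets of $\RR^N$ and $\CC^N$ are not pluripolar. So, by Theorem~\ref{level}, if $f=c$ on a nonempty open subset of a closed ball in $D$, then $f=c$ on that ball. Since $D$ is connected and $f$ is nonconstant, $f^{-1}(c)\cap D$ has empty interior.

Choose a sequence $(y_i)$ dense in $D$ with $f(y_i)\ne c$. The sets $K_i:=\{x:[x,y_i]\subset\overline D\}$ are compact and star-shaped with respect to $y_i$. They cover $D$, and under the boundary condition they cover $\overline D$. Each $f^{-1}(c)\cap K_i$ is pluripolar by Theorem~\ref{level}, and hence so is their union.\qed

\subsection{Proof of Theorem \ref{zeros}}
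The implication (ii)$\Rightarrow$(iii) is the inclusion $\B\subset\B^*$, and (iii)$\Rightarrow$(i) follows from Theorem~\ref{level}. Assume that $E$ is polar.

\begin{Lm}\label{cutoff}
Let $\sigma,\eps\in(0,1]$. For infinitely many $n$ there is a real polynomial $t$ of degree at most $2n$ with the following properties: $0<t\le5$ on $I$; $t\le2e^{-4n}$ on $E$; and $|t(x)-1|\le\eps$ for $x\in I$ with $\dist(x,E)\ge\sigma$.
\end{Lm}
\begin{proof}
Let $A:=\{y\in[-2,2]:\dist(y,E)\ge\sigma/2\}$. Consider the Landau polynomials
\[
\chi_k(z):=c_k\int_A\Bigl(1-\frac{(z-y)^2}9\Bigr)^kdy,\qquad c_k^{-1}:=\int_{-3}^3\Bigl(1-\frac{y^2}9\Bigr)^kdy .
\]
We have $0\le\chi_k\le1$ on $I$, and $\chi_k\to1$ uniformly on $I\cap\{\dist(\cdot,E)\ge\sigma\}$. Since $c_k=O(\sqrt k)$, there are $\beta>0$ and a complex neighbourhood of $E$ on which $|\chi_k|\le e^{-\beta k}$ for large $k$. Fix a cycle $\Upsilon$ in this neighbourhood that surrounds $E$ once.

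As $E$ is polar, there are monic polynomials $q_r$ of degree $r$, with all zeros in $E$, such that $\|q_r\|_E^{1/r}\to0$. (For infinite $E$, take the Fekete polynomials.) Let $\varrho$ be the remainder of $\chi_k$ modulo $q_r$. Hermite's formula reads
\[
\varrho(x)=\frac1{2\pi i}\int_\Upsilon\frac{q_r(\zeta)-q_r(x)}{\zeta-x}\,\frac{\chi_k(\zeta)}{q_r(\zeta)}\,d\zeta .
\]
It gives $\|\varrho\|_I\le C^re^{-\beta k}$ and, by Cauchy's formula, $\|\chi_k-\varrho\|_E\le C^r\|q_r\|_E$. Here $C\ge2$ is independent of $r$ and $k$.

Take $k:=r\lceil2\beta^{-1}\ln C\rceil$ and $n:=2k$. For large $r$, the polynomial $t:=(\chi_k-\varrho)^2+e^{-4n}$ has the required properties.
\end{proof}

We construct polynomials $F_i>0$ on $I$ with $\deg F_i\le N_i$ and $\|F_i\|_E<e^{-N_i}$. Start with $F_0:=e^{-2}$ and $N_0:=1$.

Given $F_{i-1}$, choose $\sigma\le1/i$ such that $F_{i-1}<e^{-N_{i-1}}$ within distance $\sigma$ of $E$. Take $t_i$ from Lemma~\ref{cutoff} with $\eps:=e^{-N_{i-1}}/(1+\|F_{i-1}\|_I)$ and $n\ge N_{i-1}$. Put $F_i:=F_{i-1}t_i$ and $N_i:=3n$. The required properties persist, and $\|F_i-F_{i-1}\|_I\le4e^{-N_{i-1}}$.

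So $f:=\lim F_i$ satisfies $E_{N_i}(f)\le8e^{-N_i}$ and vanishes on $E$. For $x\in I\setminus E$, all $t_i(x)$ are positive and $\sum|t_i(x)-1|<\infty$. Hence $f(x)>0$.\qed

\subsection{Proof of Theorem \ref{maximal}}
Use Lemma~\ref{wiggle} with $N=d=1$, $t_0:=1$ and $t_i:=1/\varphi(k_i)$. By hypothesis we can choose $k_i\uparrow\infty$ inductively so that $t_i\ge t_{i-1}+2$ and, for $i\ge2$, $t_i/k_i\le2^{-i}\delta_{i-1}$. The resulting function has a non-pluripolar graph. It lies in $\B_\varphi(I)$, since $E_{k_i}(f)\le2e^{-1/\varphi(k_i)}$.

For the second example, choose $k_i\uparrow\infty$ so that $m_i:=\lceil1/\varphi(k_i)\rceil$ satisfies $\sum em_i/k_i\le1$. Consider independent uniform random variables: two on $[-\frac12,\frac12]$ and, for each $i$, $m_i$ on $[-e/k_i,e/k_i]$. The density $g$ of their sum is even, continuous and supported in $[-2,2]$. Its Fourier transform satisfies $|\hat g(n)|\le4n^{-2}e^{-m_i}$ for $n\ge k_i$.

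Define $f(\cos t):=g(t)$ for $0\le t\le\pi$. Then $f\not\equiv0$, $f=0$ on $[-1,\cos2]$, and $E_{k_i}(f)\le Ce^{-1/\varphi(k_i)}$. So $f\in\B_\varphi(I)$.\qed

\end{document}
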